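\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\setlist[enumerate]{label=\textup{(\roman*)}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
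\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}

\title{Global rigidity of periodic frameworks\\ under arbitrary algebraic lattice constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the global rigidity of generic $k$-periodic frameworks in $\R^d$, for all $0\le k\le d$, when the Gram matrix of the lattice is confined to an arbitrary irreducible real algebraic set. If there are at least $d-k+2$ vertex orbits, a bound which is sharp, then one rank condition on an equilibrium stress is necessary and sufficient. This extends the flexible-lattice and fixed-lattice theorems of Dewar, Schulze, Tanigawa and Theran, removes a hypothesis from each, and settles the case of fixed volume. We also show that the prescribed periodicity cannot be dropped. For every $d\ge2$, uniqueness among all supercell realizations, or among all realizations, is not a generic property, and it is undecidable even for generic frameworks.
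\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

A bar-joint framework is globally rigid if it can be recovered, up to an isometry, from its graph and its edge lengths. Connelly \cite{Con} and Gortler, Healy and Thurston \cite{GHT} proved that a generic finite framework in $\R^d$ with at least $d+2$ vertices is globally rigid exactly when it has a stress matrix of nullity $d+1$.

For a periodic framework, such as a crystal, the answer depends on what is known about the lattice. One may know nothing, as in the model of Borcea and Streinu \cite{BS}, or everything. One may also have partial information: the density fixes the volume of the unit cell, and the crystal system imposes relations on its lengths and angles. Local rigidity in the plane has been studied for the flexible lattice \cite{MT13} and for several intermediate models \cite{MTarea,NR}.

Global rigidity has been treated at the two extremes. For a fixed lattice, Kaszanitzky, Schulze and Tanigawa \cite{KST} found a combinatorial characterization in the plane, and sufficient conditions in all dimensions appear in \cite{KKS}. (See \cite{CKST} for recent related work on point groups.) The closest work to ours is that of Dewar, Schulze, Tanigawa and Theran \cite{DSTT}, who proved two theorems on $d$-periodic frameworks in $\R^d$ with generic points and generic lattice. With a flexible lattice, such a framework is globally rigid if and only if it is infinitesimally rigid and has an equilibrium stress whose $\Z^d$-Laplacian $\cL_{\Z^d}(G,\omega)$ has nullity $d+1$. With a fixed lattice, it is globally rigid if and only if it has a fixed-lattice equilibrium stress whose Laplacian $\cL(G,\omega)$ has nullity $1$. They also gave a sufficient condition, involving a positive semidefinite stress matrix, when the volume is bounded below.

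\subsection{Our contributions}

We describe the information about a lattice $L\in\R^{d\times k}$ by requiring $L^\top L$ to lie in an irreducible real algebraic set $\cC$, called a \emph{lattice constraint}. A \emph{$\cC$-stress} is an edge weighting that is in equilibrium at every vertex and exerts on the lattice a stress normal to $\cC$. Precise definitions are in Sections~\ref{sec:frameworks} and~\ref{sec:stress}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $0\le k\le d$, let $G=(V,E)$ be a $\Z^k$-gain graph with $|V|\ge d-k+2$, and let $\cC$ be a lattice constraint. For a generic $\cC$-framework $(G,p,L)$ in $\R^d$, the following are equivalent:
\begin{enumerate}
\item $(G,p,L)$ is $\cC$-globally rigid;
\item $(G,p,L)$ has a $\cC$-stress $\omega$ with $\dim\ker\cL(G,\omega)=d-k+1$.
\end{enumerate}
\end{theorem}

Condition (ii) involves only the tangent space of $\cC$ at one point, although (i) concerns all lattices in $\cC$. The bound on $|V|$ is sharp (Example~\ref{ex:sharp}). The case $k=0$ is the theorem of \cite{Con,GHT}. When $k=d$ and $\cC$ is a point, we obtain \cite[Theorem 1.2]{DSTT} for every nonsingular lattice, generic or not. When $k=d$ and there is no constraint, we find that infinitesimal rigidity can be deleted from \cite[Theorem 1.1]{DSTT} as soon as there are two vertex orbits.

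\begin{corollary}\label{cor:flex}
A generic $\Z^d$-framework in $\R^d$ with $|V|\ge2$ is globally rigid if and only if it has an equilibrium stress $\omega$ with $\dim\ker\cL_{\Z^d}(G,\omega)=d+1$.
\end{corollary}

\begin{corollary}\label{cor:generic}
For $G$ and $\cC$ as in Theorem~\ref{thm:main}, either all generic $\cC$-frameworks on $G$ in $\R^d$ are $\cC$-globally rigid, or none is.
\end{corollary}

For fixed volume the criterion can be stated without stresses.

\begin{theorem}\label{thm:volume}
For a generic $\Z^d$-framework $(G,p,L)$ in $\R^d$ with $|V|\ge2$, the following are equivalent:
\begin{enumerate}
\item every equivalent framework $(G,p',L')$ with $|\det L'|=|\det L|$ is congruent to $(G,p,L)$;
\item $(G,p,L)$ is infinitesimally rigid with a flexible lattice, and is fixed-lattice globally rigid.
\end{enumerate}
\end{theorem}

In the plane the two properties in (ii) are characterized in \cite{MT13} and \cite{KST}, so fixed-area global rigidity has a combinatorial characterization.

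All of these results compare a framework only with frameworks that have the same group of periods. One would like to remove this restriction. Call a periodic framework \emph{globally ultrarigid} if it is unique among realizations that are periodic under some subgroup of finite index, and \emph{absolutely globally rigid} if it is unique among all realizations of the infinite graph. Infinitesimal ultrarigidity has an algebraic characterization that can be tested by an algorithm \cite{MTultra}. We show that no such criterion exists for the global properties, even in generic position.

\begin{theorem}\label{thm:unforced}
Let $k=d\ge2$.
\begin{enumerate}
\item There is a $\Z^d$-gain graph with two vertices that has a non-empty open set of absolutely globally rigid realizations, and a non-empty open set of globally rigid realizations that are not globally ultrarigid.
\item From a finite set $\cW$ of Wang tiles one can compute a $\Z^d$-gain graph $G$ and a non-empty open rational box $U$ of realizations with the following properties. Each $(p,L)\in U$ is globally rigid. It is absolutely globally rigid if and only if $\cW$ does not tile the plane, and it is globally ultrarigid if and only if $\cW$ does not tile the plane periodically.
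\end{enumerate}
\end{theorem}

The existence of a tiling is undecidable \cite{Ber}, and so is the existence of a periodic tiling \cite{GK}. Hence no algorithm decides from $(G,U)$ whether the generic frameworks in $U$ have either property. A tile set that tiles only non-periodically \cite{Ber} gives generic frameworks that are globally ultrarigid but not absolutely globally rigid. We do not settle whether one can decide, from $G$ alone, if all of its generic realizations have one of these properties.

The proof of Theorem~\ref{thm:main} builds on two known ideas: equivalent generic frameworks share their stresses \cite{Con}, and a parity argument can be run on a linear contact locus \cite{GHT}. The usual argument with conics at infinity is not available here, since the edge directions of a $\cC$-globally rigid framework may lie on such a conic. We replace it by a comparison of Hessians (Lemma~\ref{lem:hessian}). Theorem~\ref{thm:unforced} uses linkages that compute functions, an idea that goes back to Kempe \cite{Kem}; see also \cite{KM,Abel}. Those linkages need special edge lengths, so we construct approximate ones that survive perturbation.

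\subsection{Structure of the paper}

Section~\ref{sec:frameworks} introduces lattice constraints and Section~\ref{sec:stress} their equilibrium stresses. The two directions of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}. Section~\ref{sec:volume} treats fixed volume, and Section~\ref{sec:unforced} proves Theorem~\ref{thm:unforced}. The linkages are constructed in Appendix~\ref{app:linkage}.

\section{Periodic frameworks and lattice constraints}\label{sec:frameworks}

\subsection{Basic definitions}

We follow the notation of \cite{DSTT}. A \emph{$\Z^k$-gain graph} $G=(V,E)$ has finitely many vertices and finitely many edges $e=(u,v,\gamma)\in V\times V\times\Z^k$. Here $(u,v,\gamma)$ is identified with $(v,u,-\gamma)$, and $\gamma\ne0$ if $u=v$. A \emph{$\Z^k$-framework} $(G,p,L)$ in $\R^d$ is given by a map $p:V\to\R^d$ and a \emph{lattice} $L\in\R^{d\times k}$. Its edge vectors are
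\[
\nu(e)=p(v)+L\gamma-p(u).
\]
Two frameworks on $G$ are \emph{equivalent} if corresponding edge vectors have equal lengths. They are \emph{congruent} if $p'=Op+x$ and $L'=OL$ for an orthogonal matrix $O$ and some $x\in\R^d$.

Let $\cS^k$ be the space of real symmetric $k\times k$ matrices with the trace inner product.

\begin{definition}
A \emph{lattice constraint} is an irreducible real algebraic set $\cC\subset\cS^k$ that contains a positive definite matrix. A \emph{$\cC$-framework} is a framework with $L^\top L\in\cC$. It is \emph{$\cC$-globally rigid} if every equivalent $\cC$-framework is congruent to it.
\end{definition}

For $\cC=\cS^k$ this is \emph{global rigidity}, and for $\cC=\{L^\top L\}$ it is \emph{fixed-lattice global rigidity}. We write $\cC^\circ$ for the set of positive definite matrices that are smooth (algebraically nonsingular) points of $\cC$. It is a manifold of dimension $\dim\cC$.

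\subsection{Genericity}

Fix a countable field $\F\subset\R$ over which the ideal of $\cC$ is generated. We write $\td(z)$ for the transcendence degree of $\F(z)$ over $\F$. A $\cC$-framework is \emph{generic} if every polynomial over $\F$ that vanishes at $g=L^\top L$ vanishes on $\cC$, and the coordinates of $p$ are algebraically independent over $\F(L)$. In this case $g\in\cC^\circ$ and $\td(g)=\dim\cC$. When no constraint is mentioned, \emph{generic} means that the coordinates of $(p,L)$ are algebraically independent over $\Q$.

We use the standard theory of dimension and stratification for semi-algebraic sets \cite[Chapters 2 and 9]{BCR}, with $\dim\emptyset=-\infty$. In particular, a point $z$ lies in no semi-algebraic set that is defined over $\F$ and has dimension less than $\td(z)$. One consequence will be used repeatedly. If a smooth semi-algebraic map on an $n$-dimensional manifold is defined over $\F$, then it has constant rank near every point $z$ with $\td(z)=n$.

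\subsection{Gram matrices}

From now until the end of Section~\ref{sec:volume} we assume $|V|\ge d-k+2$, except in Example~\ref{ex:sharp}. Fix $v_0\in V$ and put $m=|V|-1$ and $N=m+k$, so that $N\ge d+1$. We regard $\R^k$ as the second summand of $\R^N=\R^m\oplus\R^k$.

Let $P$ have columns $p(v)-p(v_0)$ for $v\ne v_0$, and put $Z=[P\ L]\in\R^{d\times N}$. Let $\chi_v$ be the standard basis vectors of $\R^V$. For $e=(u,v,\gamma)$, let $a_e\in\R^N$ be the vector $(\chi_v-\chi_u,\gamma)$ with its $v_0$-coordinate deleted. Then $\nu(e)=Za_e$. Two frameworks are congruent exactly when they have the same \emph{Gram matrix} $X=Z^\top Z$. The squared edge lengths are given by the linear map
\[
\pi:\cS^N\to\R^E,\qquad \pi(X)=(a_e^\top Xa_e)_{e\in E}.
\]

Write $g(X)$ for the lower right $k\times k$ block of $X$. For $\cD\subset\cS^k$ let
\[
\cX_m(\cD)=\{X\in\cS^{m+k}: X\succeq0,\ \rank X\le d,\ g(X)\in\cD\}.
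\]
The congruence classes of $\cC$-frameworks form the closed set $\cX=\cX_m(\cC)$. Let $\cM$ be the open subset of $\cX$ on which $\rank X=d$ and $g(X)\in\cC^\circ$. A positive semidefinite matrix $X$ with $g=g(X)$ invertible has a unique expression
\begin{equation}\label{eq:schur}
X=\begin{bmatrix}x^\top gx+Y&x^\top g\\ gx&g\end{bmatrix},\qquad x\in\R^{k\times m},\quad Y\succeq0,
\end{equation}
and $\rank X=k+\rank Y$. Hence $\cM\cong\cC^\circ\times\cN_m$, where $\cN_m$ is the manifold of pairs $(x,Y)$ with $\rank Y=d-k$. The dimension of $\cN_m$ is
\[
\delta(m)=km+\sum_{i=0}^{d-k-1}(m-i).
\]
Put $D=\dim\cC+\delta(m)=\dim\cM$. The Gram matrix $X$ of a generic $\cC$-framework lies in $\cM$. It satisfies $\td(X)=D$, because it has transcendence degree $\delta(m)$ over $\F(L)$. We call the framework \emph{$\cC$-infinitesimally rigid} if $\pi|_{\cM}$ is an immersion at $X$. For $\cC=\cS^k$ this is the usual infinitesimal rigidity.

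\begin{lemma}\label{lem:dim}
Let $m\ge d-k+1$ and let $\cD\subset\cS^k$ be semi-algebraic. Then $\dim\cX_m(\cD)\le\dim\cD+\delta(m)$. If the non-invertible matrices in $\cD$ form a set of dimension less than $\dim\cD$, then the matrices of rank less than $d$ in $\cX_m(\cD)$ form a set of dimension at most $\dim\cD+\delta(m)-2$.
\end{lemma}

\begin{proof}
Fix $g\succeq0$ of rank $s$. Every $X\succeq0$ with $g(X)=g$ vanishes on $\ker g$. Apply \eqref{eq:schur} modulo this kernel. It shows that those $X$ of rank at most $r$ form a set of dimension
\[
sm+\sum_{i=0}^{r-s-1}\max(m-i,0),
\]
or the empty set if $r<s$. This expression is non-decreasing in $s$. For $r=d$ it is at most $\delta(m)$. For $r=d-1$ and $s=k$ it equals $\delta(m)-(m-d+k+1)\le\delta(m)-2$. For $r=d-1$ and $s<k$ it is at most $\delta(m)-m\le\delta(m)-1$. Both claims follow by letting $g$ vary.
\end{proof}

The points of $\cC$ that are non-invertible or not smooth form a proper algebraic subset of $\cC$. So Lemma~\ref{lem:dim} gives
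\begin{equation}\label{eq:boundary}
\dim(\cX\setminus\cM)<D.
\end{equation}

\section{Equilibrium stresses under lattice constraints}\label{sec:stress}

For $\omega\in\R^E$ put
\[
\cL(G,\omega)=\sum_{e=(u,v,\gamma)}\omega(e)(\chi_v-\chi_u)(\chi_v-\chi_u)^\top,
\qquad
\Omega=\sum_{e}\omega(e)a_ea_e^\top .
\]
The matrix $\cL_{\Z^k}(G,\omega)$ is defined like $\Omega$, but without deleting the $v_0$-coordinate. That coordinate is minus the sum of the other vertex coordinates. Hence $\cL_{\Z^k}(G,\omega)$ has the same rank as $\Omega$, and $\cL(G,\omega)$ has the same rank as the upper left $m\times m$ block of $\Omega$.

We call $\omega$ a \emph{fixed-lattice stress} of $(G,p,L)$ if $\sum_e\omega(e)\nu(e)(\chi_v-\chi_u)^\top=0$. Equivalently, the first $m$ columns of $Z\Omega$ vanish.

\begin{lemma}\label{lem:stress}
Let $\omega$ be a fixed-lattice stress of $Z=[P\ L]$, where $\rank L=k$.
\begin{enumerate}
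\item There is a unique $S=S(\omega)\in\cS^k$ with $Z\Omega=[0\ \ LS]$.
\item Let $\widehat S\in\cS^N$ have lower right block $S$ and zeros elsewhere, and put $K=\im(\Omega-\widehat S)$. Then $K\subset\ker Z$, the first $m$ columns of $\Omega$ span $K$, and $\dim K=\rank\cL(G,\omega)$.
\item The weighting $\omega$ is a fixed-lattice stress of $Z'=[P'\ L']$ if and only if $K\subset\ker Z'$. In that case $Z'\Omega=[0\ \ L'S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z\Omega=[0\ W]$ and $g=L^\top L$. The matrix $WL^\top=Z\Omega Z^\top$ is symmetric, so $WL^\top=LW^\top$. Multiplying on the right by $Lg^{-1}$ gives $W=LS$ for some $S$. As $L$ is injective and $LSL^\top$ is symmetric, $S$ is unique and symmetric.

Put $\Omega'=\Omega-\widehat S$. Then $Z\Omega'=0$, so $K\subset\ker Z$ and $K\cap\R^k=0$. Thus the projection $\Pi:\R^N\to\R^m$ is injective on $K$, and $\Pi\Omega'$ has rank $\dim K$. Its transpose $\Omega'\Pi^\top=\Omega\Pi^\top$ therefore has image $K$, and $\Pi\Omega\Pi^\top$ has rank $\dim K$. This proves (ii), and (iii) follows from (ii).
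\end{proof}

\begin{definition}
Suppose that $g=L^\top L\in\cC^\circ$. A \emph{$\cC$-stress} of $(G,p,L)$ is a fixed-lattice stress $\omega$ such that
\[
\sum_{e=(u,v,\gamma)}\omega(e)\nu(e)\gamma^\top=LS\qquad\text{with } S\in\cS^k \text{ orthogonal to } T_g\cC .
\]
\end{definition}

The matrix $S$ here is $S(\omega)$. For $\cC=\cS^k$ the condition is $S=0$, which defines the \emph{equilibrium stresses}. If $\cC$ is a point, then every fixed-lattice stress is a $\cC$-stress. For fixed volume we recover the $\lambda$-equilibrium stresses of \cite{DSTT}.

If $X=Z^\top Z\in\cM$, then Lemma~\ref{lem:stress} gives
\[
\dim\ker\cL(G,\omega)=|V|-\dim K\ge |V|-(N-d)=d-k+1 ,
\]
with equality exactly when $K=\ker X$. In that case we say that $\omega$ has \emph{full rank}. Note that $K$ depends only on $\omega$.

\begin{lemma}\label{lem:critical}
A weighting $\omega$ is a $\cC$-stress at $X\in\cM$ if and only if $X$ is a critical point of the function $\omega^\top\pi$ on $\cM$.
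\end{lemma}

\begin{proof}
The matrices $Z$ with $Z^\top Z\in\cM$ form a manifold, and $Z\mapsto Z^\top Z$ is a submersion from it onto $\cM$. Its tangent vectors are the $[\dot P\ \dot L]$ with $L^\top\dot L+\dot L^\top L\in T_g\cC$. So its normal vectors are the $[0\ \ LS]$ with $S\perp T_g\cC$. The gradient of $\omega^\top\pi(Z^\top Z)=\tr(Z\Omega Z^\top)$ is $2Z\Omega$.
\end{proof}

\section{Sufficiency of the stress condition}\label{sec:suff}

The next lemma will exclude both continuous motions and distant equivalent frameworks.

\begin{lemma}\label{lem:hessian}
Suppose that $X\in\cM$ has a $\cC$-stress $\omega$ of full rank, and that $\pi|_\cM$ has constant rank near $X$. Let $\tau$ be a diffeomorphism from a neighborhood of $X$ onto an open subset of $\cM$ with $\pi\circ\tau=\pi$. Then $\tau(X)=X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:critical}, the $\cC$-stresses at a point form the orthogonal complement of the image of the derivative of $\pi|_\cM$. They therefore form a vector bundle near $X$, so every $X'$ near $X$ has a $\cC$-stress of full rank. Moreover $X'$ and $\tau(X')$ have the same $\cC$-stresses. It follows that
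\begin{equation}\label{eq:kernels}
\ker\tau(X')=\ker X'\qquad\text{for all $X'$ near $X$.}
\end{equation}

Choose a basis of $\R^N$ whose first $N-d\ge1$ vectors span $K=\ker X$ and whose last $k$ vectors are the standard basis of $\R^k$. Express the vectors $a_e$, and the Gram matrices viewed as bilinear forms, in this basis. Since $\Omega-\widehat S$ is symmetric with image $K$, we have
\[
\Omega=\begin{bmatrix}\Omega_0&0\\0&0\end{bmatrix}+\widehat S
\qquad\text{with $\Omega_0\in\cS^{N-d}$ invertible.}
\]
Let $\mathcal H$ be the manifold of positive definite $H\in\cS^d$ with $g(H)\in\cC^\circ$. The points of $\cM$ whose lower right $d\times d$ block is invertible have coordinates $(\xi,H)\in\R^{d\times(N-d)}\times\mathcal H$, given by
\[
(\xi,H)\mapsto[\xi\ \ I_d]^\top H\,[\xi\ \ I_d].
\]
The coordinate $\xi$ determines the kernel and is determined by it. By \eqref{eq:kernels} we can write
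\[
X=(0,H_0),\qquad \tau(X)=(0,H_1),\qquad \tau(\xi,H)=(\xi,\eta(\xi,H)).
\]
In these coordinates $\omega^\top\pi=\tr(H\xi\Omega_0\xi^\top)+s(H)$, where $s(H)=\tr(S\,g(H))$. So $\pi\circ\tau=\pi$ gives
\begin{equation}\label{eq:energy}
s(\eta(\xi,H))=s(H)+\tr\bigl((H-\eta(\xi,H))\,\xi\Omega_0\xi^\top\bigr).
\end{equation}

Both $H_0$ and $H_1$ are critical points of $s$, by Lemma~\ref{lem:critical}. Let $\beta$ be the Hessian of $s$ at $H_1$, and let $\eta_\xi,\eta_H$ be the partial derivatives of $\eta$ at $(0,H_0)$. Comparing the Hessians of the two sides of \eqref{eq:energy} at $(0,H_0)$ gives
\[
\beta(\eta_\xi\dot\xi,\eta_H\dot H)=0,
\qquad
\beta(\eta_\xi\dot\xi,\eta_\xi\dot\xi)=2\tr\bigl((H_0-H_1)\dot\xi\Omega_0\dot\xi^\top\bigr)
\]
for all $\dot\xi$ and $\dot H$. As $\tau$ is a diffeomorphism, $\eta_H$ is onto. The first identity thus says that $\eta_\xi\dot\xi$ lies in the kernel of $\beta$, so both sides of the second vanish. Take $\dot\xi=uw^\top$ with $w^\top\Omega_0w\ne0$. Then $u^\top(H_0-H_1)u=0$ for every $u\in\R^d$, and hence $H_0=H_1$.
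\end{proof}

\begin{theorem}\label{thm:suff}
A generic $\cC$-framework with a $\cC$-stress of full rank is $\cC$-infinitesimally rigid and $\cC$-globally rigid.
\end{theorem}

\begin{proof}
Let $X$ be its Gram matrix. Since $\td(X)=D$, the map $\pi|_\cM$ has constant rank near $X$. Suppose that this rank is less than $D$. In the coordinates given by the constant rank theorem, a small translation along the fibers is a map $\tau$ as in Lemma~\ref{lem:hessian} with $\tau(X)\ne X$. This is impossible, so $\pi|_\cM$ is an immersion at $X$.

Put $z=\pi(X)$. The point $X$ is isolated in its fiber, so it is algebraic over $\F(z)$, and $\td(z)=D$. Each of the following sets lies in a semi-algebraic set over $\F$ of dimension less than $D$, and so does not contain $z$:
\begin{itemize}
\item the set $\pi(\cX\setminus\cM)$, by \eqref{eq:boundary};
\item the image of the set of points at which $\pi|_\cM$ is not an immersion;
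\item the set of points of $\pi(\cX)$ near which $\pi(\cX)$ is not a smooth $D$-dimensional manifold.
\end{itemize}
Now let $X'\in\cX$ satisfy $\pi(X')=z$. Then $X'\in\cM$, and $\pi$ maps neighborhoods of $X$ and of $X'$ diffeomorphically onto a neighborhood of $z$ in $\pi(\cX)$. Composing the first map with the inverse of the second gives a map $\tau$ as in Lemma~\ref{lem:hessian} with $\tau(X)=X'$. Hence $X'=X$.
\end{proof}

\section{Necessity of the stress condition}\label{sec:nec}

\begin{theorem}\label{thm:nec}
A generic $\cC$-globally rigid $\cC$-framework has a $\cC$-stress of full rank.
\end{theorem}

Until the proof is complete we fix such a framework $(G,p,L)$, with Gram matrix $X$. The map $\pi|_\cM$ has constant rank near $X$, and $X$ is the only point of its fiber. So $\pi|_\cM$ is an immersion at $X$.

\subsection{Properness}

The reflection in the following proof is the one used in \cite[Section 3]{KST}.

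\begin{lemma}\label{lem:proper}
The vectors $a_e$ span $\R^N$. Consequently $\pi$ is proper on the positive semidefinite cone.
\end{lemma}

\begin{proof}
The graph $G$ is connected, since otherwise we could translate one component. So the span $U$ of the $a_e$ satisfies $U+\R^k=\R^N$. Suppose that $U_0=U\cap\R^k$ is a proper subspace of $\R^k$. Choose a non-zero vector $w=L\gamma$ orthogonal to $LU_0$, with $\gamma\in\F(L)^k$, and let $O$ be the reflection in $w^\perp$. Define $Z'$ to be $OZ$ on $U$ and $Z$ on $\R^k$; the two agree on $U_0$. Then $Z'$ is an equivalent framework with the same lattice. For a non-loop edge $e$ we have $\langle Z'a_e,Z'\gamma\rangle=-\langle Za_e,Z\gamma\rangle$, which is non-zero by genericity. So $Z'$ is not congruent to $Z$, a contradiction.

Thus $\sum_ea_ea_e^\top$ is positive definite, and $\tr X'$ is at most a constant times $\sum_e\pi(X')_e$ for all $X'\succeq0$.
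\end{proof}

\subsection{Contact loci}

Let $\Crit(\omega)$ be the set of points of $\cM$ at which $\omega$ is a $\cC$-stress. The next lemma is the classical linearity of general contact loci, which is also used in \cite{GHT}. We include a proof because $\pi(\cX)$ need not be a cone.

\begin{lemma}\label{lem:contact}
There are a $\cC$-stress $\omega$ at $X$ and an affine space $\cA\subset\R^E$ such that $\pi$ maps a neighborhood of $X$ in $\Crit(\omega)$ homeomorphically onto an open subset of $\cA$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the set of pairs $(X',\omega')$ such that $\pi|_\cM$ is an immersion at $X'$ and $\omega'$ is a $\cC$-stress at $X'$. It is a semi-algebraic manifold over $\F$ of dimension $D+(|E|-D)=|E|$. Choose $\omega$ generic over $\F(X)$ in the space of $\cC$-stresses at $X$, so that $\td(X,\omega)=|E|$. The projection $\kappa(X',\omega')=\omega'$ then has constant rank $r$ near $(X,\omega)$.

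Restrict $\kappa$ to a small neighborhood given by the constant rank theorem. Its image is an $r$-dimensional manifold; let $T$ be the tangent space of this manifold at $\omega$. The fiber $\kappa^{-1}(\omega)$ is a connected manifold of dimension $|E|-r$, and $\im d\kappa=T$ at each of its points.

By Lemma~\ref{lem:critical}, the form $\sum_e\omega'(e)\,d\pi_e$ vanishes on $\mathcal B$. Hence so does its exterior derivative $\sum_ed\omega'(e)\wedge d\pi_e$. Evaluating the latter on a tangent vector $(\dot X,0)$ of the fiber and an arbitrary tangent vector of $\mathcal B$ gives $\pi(\dot X)\perp T$. So $\pi$ immerses the fiber in $\cA=\pi(X)+T^\perp$, which has the same dimension as the fiber.
\end{proof}

\subsection{A parity argument}

The mod-two degree argument of \cite{GHT} is applied to a quotient of a linear space. Our contact loci may be curved and singular, so we use instead a theorem of Sullivan \cite{Sul}: the link of a point in a real algebraic set has even Euler characteristic. In particular, if the set has dimension at most one near the point, then an even number of half-branches meet there.

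\begin{lemma}\label{lem:parity}
Let $\cA\subset\R^E$ be an affine space of dimension $a\ge1$. Let $\widehat\cY\subset\pi^{-1}(\cA)$ be a real algebraic set of matrices of rank at most $d$, and let $\cY$ be its positive semidefinite part. Suppose that $\dim\cY\le a$, and that the matrices of rank less than $d$ in $\cY$ form a set of dimension at most $a-2$. Then there is no non-empty open set $\mathcal O\subset\cA$ whose points each have exactly one preimage in $\cY$.
\end{lemma}

\begin{proof}
Suppose that $\mathcal O$ exists. Choose a vector $v$ parallel to $\cA$ with a negative coordinate. The lines of $\cA$ in direction $v$ form a space of dimension $a-1$. Those whose preimage in $\cY$ has dimension at least $2$, or contains a matrix of rank less than $d$, form a set of dimension at most $a-2$. Choose a line $\ell$ outside this set that meets $\mathcal O$, and put $\Gamma=\cY\cap\pi^{-1}(\ell)$.

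A symmetric matrix of rank at most $d$ that is close to a positive semidefinite matrix of rank $d$ is itself positive semidefinite. So near each of its points, $\Gamma$ agrees with the algebraic set $\widehat\cY\cap\pi^{-1}(\ell)$. It therefore has an even number of half-branches at every point.

Take $z_0\in\ell\cap\mathcal O$, and let $\Gamma^+\subset\Gamma$ be the preimage of the ray $z_0+\R_{\ge0}v$. This ray meets $\R_{\ge0}^E$ in a compact set, so $\Gamma^+$ is compact by Lemma~\ref{lem:proper}. Being semi-algebraic of dimension at most one, it is a finite graph. Over $\ell\cap\mathcal O$ the map $\pi|_\Gamma$ is a proper continuous bijection, and hence a homeomorphism. So the preimage of $z_0$ has degree one in $\Gamma^+$, while all other vertices have even degree. No finite graph has this property.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
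Take $\omega$ and $\cA$ from Lemma~\ref{lem:contact}, and $S$ and $K$ from Lemma~\ref{lem:stress}. Suppose that $\omega$ does not have full rank. Then $m'=m-\dim K\ge d-k+1$. By choosing a complement of $K$ that contains $\R^k$, we identify the matrices in $\cS^N$ that vanish on $K$ with $\cS^{m'+k}$. In the coordinates \eqref{eq:schur}, Lemma~\ref{lem:stress}(iii) gives
\[
\Crit(\omega)=\{g'\in\cC^\circ: S\perp T_{g'}\cC\}\times\cN_{m'}.
\]
Let $\cD_0$ be a small semi-algebraic neighborhood of $g(X)$ in the first factor, and let $\cD\subset\cC$ be its Zariski closure. Then
\[
\dim\cA=\dim\cD_0+\delta(m')=\dim\cD+\delta(m')\ge1 .
\]
Every irreducible component of $\cD$ meets $\cD_0$ and so contains an invertible matrix. Thus the non-invertible matrices in $\cD$ form a set of dimension less than $\dim\cD$. Put
\[
\widehat\cY=\{X'\in\cS^N:\ K\subset\ker X',\ \rank X'\le d,\ g(X')\in\cD,\ \pi(X')\in\cA\}.
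\]
Its positive semidefinite part $\cY$ lies in $\cX_{m'}(\cD)\subset\cX$. By Lemma~\ref{lem:dim}, the hypotheses of Lemma~\ref{lem:parity} hold.

The set $\cY$ contains a neighborhood of $X$ in $\Crit(\omega)$. So every point of $\cA$ near $\pi(X)$ has a preimage in $\cY$. On the other hand, $\pi$ is proper on $\cX$, it is injective on a neighborhood of $X$ in $\cX$, and $X$ is the only preimage of $\pi(X)$ in $\cX$. So every point near $\pi(X)$ has at most one preimage in $\cX$. This contradicts Lemma~\ref{lem:parity}.
\end{proof}

Theorems~\ref{thm:suff} and~\ref{thm:nec} together prove Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:flex}]
Take $k=d$ and $\cC=\cS^d$. An equilibrium stress has $S=0$, so Lemma~\ref{lem:stress}(ii) gives $\rank\cL_{\Z^d}(G,\omega)=\rank\Omega=\rank\cL(G,\omega)$. The two nullities therefore differ by $d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
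Given a generic $\cC$-framework, append standard basis vectors to $L$ to obtain an invertible matrix $\widehat L$, and put $\hat p=\widehat L^{-1}p$. The coordinates of $\hat p$ are algebraically independent over $\F(g)$. Applying $\widehat L^{-1}$ to the framework changes neither its fixed-lattice stresses nor the map $\omega\mapsto S(\omega)$. So the space of $\cC$-stresses is obtained from $(g,\hat p)$ by linear algebra over $\F(g,\hat p)$.

For a second generic $\cC$-framework, the assignment $(g,\hat p)\mapsto(g',\hat p')$ extends to a field isomorphism over $\F$. This isomorphism takes a basis of one stress space to a basis of the other. Hence a minor of $\cL(G,\omega)$ vanishes identically on one space exactly when it does on the other. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}\label{ex:sharp}
If $|V|=d-k+1$, then $\omega=0$ satisfies condition (ii) of Theorem~\ref{thm:main} for every graph. So the theorem fails for $E=\emptyset$ and $\cC=\cS^k$.

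Corollary~\ref{cor:generic} can also fail for this number of vertices. Let $k=d=2$, let $G$ be one vertex with a loop of gain $(1,0)$, and let $\cC=\{\operatorname{diag}(1+(t-1)^2,\,t):t\in\R\}$. The length of the loop determines $t$ up to the exchange $t\leftrightarrow2-t$. A generic framework is thus $\cC$-globally rigid if $t>2$, but not if $0<t<2$.
\end{example}

\section{Global rigidity with fixed volume}\label{sec:volume}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Put $g=L^\top L$, $c=\det g$ and $\cC=\{g'\in\cS^d:\det g'=c\}$. The polynomial $\det-c$ is irreducible, because its leading form is. It changes sign, so it generates the ideal of $\cC$. Hence $\cC$ is a lattice constraint, and our framework is a generic $\cC$-framework over $\F=\Q(c)$. It is also generic for the constraint $\cS^d$ over $\Q$, and for the constraint $\{g\}$ over $\Q(g)$. The normal space of $\cC$ at $g$ is spanned by $g^{-1}$.

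Let $f(Z)=\pi(Z^\top Z)$. For $\dot Z=[\dot P\ \dot L]$ put $\dot g=L^\top\dot L+\dot L^\top L$. A weighting $\omega$ is a fixed-lattice stress with $S(\omega)=S$ if and only if
\begin{equation}\label{eq:work}
\omega^\top df(\dot Z)=\tr(S\dot g)\qquad\text{for all }\dot Z.
\end{equation}

Assume (i). Fixed-lattice global rigidity is immediate. By Theorem~\ref{thm:nec} there is a $\cC$-stress $\omega$ of full rank, say with $S(\omega)=\lambda g^{-1}$. If $\lambda=0$, then Theorem~\ref{thm:suff} for the constraint $\cS^d$ gives infinitesimal rigidity. If $\lambda\ne0$, then \eqref{eq:work} shows that every infinitesimal motion has $\dot g\in T_g\cC$. Such a motion is trivial by Theorem~\ref{thm:suff} for $\cC$.

Assume (ii). For each $S\in\cS^d$ the functional $\dot Z\mapsto\tr(S\dot g)$ vanishes on $\ker df$, by infinitesimal rigidity. By \eqref{eq:work}, the linear map $\omega\mapsto S(\omega)$ from the space of fixed-lattice stresses to $\cS^d$ is therefore onto. This space and this map are defined over $\Q(\hat p)$, where $\hat p=L^{-1}p$. The entries of $g^{-1}$ on and above the diagonal are algebraically independent over $\Q(\hat p)$. So we may choose a fixed-lattice stress $\omega$ with $S(\omega)=g^{-1}$ that is a generic point of this space over $\Q(\hat p)$. By Theorem~\ref{thm:nec} for the constraint $\{g\}$, some fixed-lattice stress has full rank, and hence so does $\omega$. As $\omega$ is a $\cC$-stress, Theorem~\ref{thm:suff} gives (i).
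\end{proof}

\section{Global rigidity without prescribed periodicity}\label{sec:unforced}

Let $k=d\ge2$, and let $\be_1,\dots,\be_d$ be the standard basis of $\Z^d$. The \emph{covering graph} $\tilde G$ has vertex set $V\times\Z^d$. Each edge $(u,v,\gamma)$ of $G$ joins $(u,\alpha)$ to $(v,\alpha+\gamma)$ for every $\alpha$. We call the elements $\alpha\in\Z^d$ \emph{cells}, and put $\tilde p(v,\alpha)=p(v)+L\alpha$.

A map $q:V\times\Z^d\to\R^d$ is \emph{periodic} if there is a matrix $L'$ such that $q(v,\alpha+\lambda)=q(v,\alpha)+L'\lambda$ for all $\lambda$ in some subgroup of finite index. The framework $(G,p,L)$ is \emph{absolutely globally rigid} if every $q$ with the same edge lengths as $\tilde p$ is congruent to $\tilde p$. It is \emph{globally ultrarigid} if this holds for every periodic $q$.

\subsection{Interpenetrating rigid lattices}

Fix $b\ge2$. Put $\lambda_1=b\be_1$ and $\lambda_i=\be_i$ for $i\ge2$. The \emph{class} $[\alpha]\in\Z/b\Z$ of a cell is its first coordinate modulo $b$. Our gain graphs have a \emph{root} $o$, which carries a loop of gain $\sum_ic_i\lambda_i$ for every non-zero $c\in\{0,\pm1,\pm2\}^d$. An \emph{anchor} is a vertex $a$ with edges $(a,o,\lambda)$ for $\lambda\in\{0,\lambda_1,\dots,\lambda_d\}$. Let
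\[
\TT=\Bigl\{t\in(\R^d)^{\Z/b\Z}:\sum_jt_j=0\Bigr\},\qquad(\theta t)_j=t_{j+1}.
\]
The shift $\theta$ is an orthogonal map of $\TT$ whose only fixed point is $0$.

\begin{lemma}\label{lem:frame}
Suppose that $L$ is nonsingular and that $\tilde G$ contains a path from $(o,0)$ to $(o,\be_1)$. Then every $q$ equivalent to $\tilde p$ is congruent to exactly one realization that satisfies, for some $t\in\TT$,
\begin{equation}\label{eq:frame}
q(a,\alpha)=\tilde p(a,\alpha)+t_{[\alpha]}\qquad\text{whenever $a$ is the root or an anchor.}
\end{equation}
If $q$ is periodic under all of $\Z^d$, then $t=0$.
\end{lemma}

\begin{proof}
The copies of $o$ in a box $\alpha+\{\sum_ic_i\lambda_i:c\in\{0,1,2\}^d\}$ form a clique. Two boxes that differ by some $\lambda_i$ share an affinely spanning set. So on the copies of $o$ in class $j$ we have $q=\iota_j\circ\tilde p$ for a single isometry $\iota_j$. The same holds on the anchors in class $j$, since each is joined to $d+1$ affinely independent copies of $o$ in that class.

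Translates of the given path bound $\|q(o,\alpha+\be_1)-q(o,\alpha)\|$ independently of $\alpha$. Hence all the $\iota_j$ have the same linear part, and a unique isometry brings $q$ into the form \eqref{eq:frame}. If $q$ is $\Z^d$-periodic, then $t_{j+1}-t_j$ is independent of $j$, which forces $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unforced}(i)]
Take $b=2$. Let $G$ consist of the root and a vertex $w$ with edges $(w,o,\gamma)$ for $\gamma\in\{0,\be_1,\dots,\be_d\}$. Let $L$ be nonsingular, and let $\bar w$ be the mirror image of $p(w)$ in the hyperplane through $p(o)$ spanned by $L\be_2,\dots,L\be_d$. Put
\[
c=p(w)-p(o)-L\be_1,\qquad \bar c=\bar w-p(o)-L\be_1 .
\]
Consider $q$ of the form \eqref{eq:frame}, and put $x=t_1-t_0$. The edges at $w$ with $\gamma\ne\be_1$ say that $q(w,\alpha)-L\alpha-t_{[\alpha]}$ is $p(w)$ or $\bar w$. Let $c_\alpha$ be $c$ or $\bar c$ accordingly. The remaining edge says that $\|c_\alpha-x\|=\|c\|$ in class $0$, and that $\|c_\alpha+x\|=\|c\|$ in class $1$. Setting $x=0$ shows that the framework is globally rigid whenever $\|\bar c\|\ne\|c\|$.

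Suppose that $\|\bar c\|>3\|c\|$. Cells $\alpha,\beta$ of different classes satisfy $\|c_\alpha+c_\beta\|\le2\|c\|$, so $c_\alpha=c_\beta=c$. Then $\|c-x\|=\|c+x\|=\|c\|$ gives $x=0$, and $q=\tilde p$. So the framework is absolutely globally rigid.

Suppose instead that $\|\bar c\|<\|c\|$. Take every $c_\alpha=\bar c$, and take $x\perp\bar c$ with $\|x\|^2=\|c\|^2-\|\bar c\|^2$. This gives an equivalent periodic realization that is not congruent to $\tilde p$.

Both conditions are open. For $L=I_d$ and $p(o)=0$, they hold at $p(w)=\be_1$ and at $p(w)=-\be_1$ respectively.
\end{proof}

\subsection{Linkages that are stable under perturbation}

A \emph{linkage} with inputs $y=(y_1,\dots,y_r)\in(\R^d)^r$ consists of finitely many fixed points, called \emph{pins}, and a finite sequence of \emph{joints}. Each joint is tied by bars of prescribed lengths to $d$ \emph{parents}, which are pins, inputs or earlier joints. The last joint is the \emph{output}, and every other joint is a parent of some joint.

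A \emph{solution} at $y$ is a placement of the joints with the prescribed lengths. A \emph{principal solution} over a closed ball $\Delta\subset(\R^d)^r$ is a chosen solution, smooth in $y\in\Delta$, in which the $d$ bars from each joint to its parents are linearly independent.

\begin{lemma}\label{lem:linkage}
Let $d\ge2$ and let $\Phi:(\R^d)^r\to\R^d$ be smooth. For every closed ball $\Delta$ and all $\varepsilon,R>0$, there is a linkage with a principal solution over $\Delta$ such that:
\begin{enumerate}
\item the output of the principal solution is within $\varepsilon$ of $\Phi$ in the $C^2(\Delta)$ norm;
\item the output of every other solution at a point of $\Delta$ has norm greater than $R$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:linkage}. Both conclusions survive small changes of the pins and lengths. Indeed, at a principal solution the Jacobian of the length equations with respect to the joints is block triangular and invertible. By the implicit function theorem and compactness, the principal solution persists, varies continuously in $C^2(\Delta)$, and remains the only solution in a fixed neighborhood. All solutions over $\Delta$ are uniformly bounded. So after a small change, every other solution is close to one of the original non-principal solutions, and these form a compact set.

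\subsection{Encoding tilings}

A \emph{Wang tile} is a unit square with colored sides. A \emph{tiling} by $\cW$ assigns a tile of $\cW$ to each point of $\Z^2$ so that adjacent sides have equal colors. It is \emph{periodic} if it is invariant under a subgroup of finite index.

Name the tiles by distinct strings in $\{\pm1\}^s$, where $s\ge1$, and put $\Sigma=(\{\pm1\}^s)^3$. Let $\cP\subset\Sigma$ consist of the triples formed by a tile, a matching right neighbor and a matching upper neighbor. We write $+$ for the element of $\Sigma$ with all entries $+1$. Put $b=|\cP|+2$, so that
\begin{equation}\label{eq:count}
\dim\TT=d(b-1)\ge b-1+|\cP| .
\end{equation}

We add to the root $s$ vertices $w_1,\dots,w_s$, called \emph{switches}, with edges $(w_l,o,\gamma)$ for $\gamma\in\{0,\be_1,\dots,\be_{d-1}\}$. They supply the path required in Lemma~\ref{lem:frame}. The \emph{input vertices} of a cell $\alpha$ are
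\[
(o,\alpha+i\be_1)\quad(1\le i\le b-1),\qquad(w_l,\alpha+\mu)\quad(1\le l\le s,\ \mu\in\{0,\lambda_1,\lambda_2\}).
\]
A \emph{candidate} is a gain graph that consists of the root, the switches, some anchors, and some further vertices called joints. Each of its further edges must join the copy $(z,\alpha)$ of a joint to an input vertex of $\alpha$, or to the copy of another joint or of an anchor in the same cell $\alpha$.

Fix a realization $(p,L)$ of a candidate and $t\in\TT$, and place the root and anchors by \eqref{eq:frame}. A position of a copy of a switch is \emph{admissible} if its $d$ edges to the root have their lengths in $\tilde p$. The \emph{sign} of the position $q(w_l,\alpha)$ is $+1$ if the last coordinate of $q(w_l,\alpha)-q(o,\alpha)$ is positive, and $-1$ otherwise.

A \emph{cell solution} at $t$ consists of admissible positions for the $3s$ switch inputs of the cell $0$, together with positions of the joints $(z,0)$ that give the correct lengths to all edges at these joints. Its \emph{type} $\sigma\in\Sigma$ is the list of the $3s$ signs. Let $T_\sigma$ be the set of $t$ at which there is a cell solution of type $\sigma$. We consider three conditions.
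\begin{enumerate}[label=\textup{(T\arabic*)}]
\item The lattice $L$ is nonsingular, and the only cell solution at $t=0$ is the one given by $\tilde p$.
\item If $t\ne0$ and every shift $\theta^jt$ lies in $\bigcup_{\sigma\in\Sigma}T_\sigma$, then some shift lies outside $\bigcup_{\sigma\notin\cP}T_\sigma$.
\item There is $t\ne0$ with $t\in T_\sigma$ for all $\sigma\in\cP$ and $\theta^jt\in T_+$ for $1\le j\le b-1$. For this $t$, every copy of a switch has exactly one admissible position of each sign.
\end{enumerate}

\begin{lemma}\label{lem:reduction}
A realization of a candidate that satisfies \textup{(T1)--(T3)} has the properties in Theorem~\ref{thm:unforced}(ii).
\end{lemma}

\begin{proof}
Let $q$ be equivalent to $\tilde p$ and of the form \eqref{eq:frame}. After translation by $-L\alpha$, the positions of the joints and switch inputs of a cell $\alpha$ form a cell solution at $\theta^{[\alpha]}t$. If $t=0$, then $q=\tilde p$ by (T1). With Lemma~\ref{lem:frame}, this proves global rigidity.

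If $t\ne0$, then by (T2) there is a class $j$ in which every cell has its type in $\cP$. The signs of the switches in the cells $j\be_1+x\lambda_1+y\lambda_2$, for $(x,y)\in\Z^2$, then form a tiling. This tiling is periodic if $q$ is.

Conversely, take a tiling, and take $t$ from (T3). In each cell $\sum_ix_i\lambda_i$ of class $0$, give the switches the signs of the tile at $(x_1,x_2)$. Give all other switches the sign $+1$. By (T3), these signs determine admissible positions, and each cell has a cell solution of the resulting type. Choose one cell solution for each pair of class and type that occurs, and use it to place the joints. Joints in different cells are not adjacent, so the resulting $q$ is equivalent to $\tilde p$. It is not congruent to $\tilde p$ because $t\ne0$, and it is periodic if the tiling is.
\end{proof}

In the construction below, each cell imposes one equation on $t$, and this equation depends only on the class and type of the cell. A tiling therefore imposes only finitely many equations. By \eqref{eq:count} there are enough parameters to solve them after any small perturbation.

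\begin{lemma}\label{lem:exist}
There is a candidate with a non-empty open set of realizations that satisfy \textup{(T1)--(T3)}.
\end{lemma}

\begin{proof}
Start with $L=I_d$, $p(o)=0$ and $p(w_l)=\be_d$. At $t=0$ the switch $(w_l,\alpha)$ has the two admissible positions $\alpha\pm\be_d$, and at both its $d$ edges to the root are linearly independent. Choose a small closed ball $B\subset\TT$ centered at $0$. For $t\in B$, and for all data near the starting data, each copy of a switch then has exactly two admissible positions. They have opposite signs and depend smoothly on $t$ and the data. For the switch inputs of the cell $0$, we may also assume that $q(w_l,\mu)-q(o,0)$ is within $1/4$ of $\mu\pm\be_d$.

\emph{The target functions.} Choose $t^*$ in the interior of $\frac12B$ with $b$ distinct shifts. Let $B_*$ and $B_0,\dots,B_{b-1}$ be disjoint closed balls of equal radius in the interior of $\frac12B$, where $B_*$ is centered at $0$ and $B_j$ at $\theta^jt^*$. For $\sigma\in\Sigma$, let $O_\sigma$ be the union of the following balls: $B_0$ if $\sigma\in\cP$, and $B_*,B_1,\dots,B_{b-1}$ if $\sigma=+$. Using bump functions and \eqref{eq:count}, choose smooth functions $\phi_\sigma:\TT\to\R$, equal to $1$ outside $\frac12B$, such that:
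\begin{enumerate}[label=(\alph*)]
\item $\phi_\sigma>0$ outside the interior of $O_\sigma$;
\item $\phi_+(t)=\|t\|^2$ on $B_*$;
\item the functions $\phi_\sigma$ for $\sigma\in\cP$ and $\phi_+\circ\theta^j$ for $1\le j\le b-1$ vanish at $t^*$, and their gradients there are linearly independent.
\end{enumerate}

Let $y$ list the positions of the input vertices of the cell $0$ relative to $q(o,0)$, and let $y_i$ be the entry for $(o,i\be_1)$. Define $t(y)\in\TT$ by $t(y)_i-t(y)_0=y_i-i\be_1$. Choose a smooth partition of unity $(\zeta_\sigma)_{\sigma\in\Sigma}$ such that $\zeta_\sigma(y)=1$ whenever each switch entry of $y$ is within $1/2$ of the corresponding point $\mu\pm\be_d$, with the signs given by $\sigma$. Put
\[
\Phi(y)=\sum_\sigma\zeta_\sigma(y)\,\phi_\sigma(t(y)).
\]

\emph{A bound on the inputs.} Admissibility of the switch inputs bounds only $t_1-t_0$, whereas Lemma~\ref{lem:linkage} needs a bound on all of $y$. Let $\TT_0$ be the set of $t$ with $\|t_{j+1}-t_j\|\le4$ for every $j$. For data near the starting data, the two edges from a switch to $(o,0)$ and $(o,\be_1)$ have total length less than $2.5$, and $\|L\be_1\|<1.5$. So if every shift of $t$ has a cell solution, then $t\in\TT_0$. We may assume $B\subset\TT_0$, and we will take the point in (T3) from $B$. It therefore suffices to determine the cell solutions at points of the compact, shift-invariant set $\TT_0$. Choose a closed ball $\Delta$ that contains $y$ for all $t\in\TT_0$, all admissible switch positions, and all data near the starting data.

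\emph{The graph.} Put $M=1+\max_\Delta|\Phi|$. Apply Lemma~\ref{lem:linkage} to $\Phi\be_1$, with $R=3M$ and small $\varepsilon$. Turn the pins of the linkage into anchors at the same positions, and turn its joints and bars into the joints and further edges of a candidate. Let $p$ place the joints at the principal solution for the input given by $\tilde p$. Finally, add an anchor at $-M\be_1$ and an edge from it to the output. Now let $(p,L)$ vary in a small neighborhood of this realization.

At the starting input we have $\Phi=\phi_+(0)=0$, so the last edge has length close to $M$. This excludes all non-principal solutions. On the principal solution, the distance between the ends of the last edge, minus its prescribed length, is $C^2(\Delta)$-close to
\[
\|\Phi\be_1+M\be_1\|-M=\Phi .
\]
If $t\in\TT_0\setminus B$, then $t(y)\notin\frac12B$ and $\Phi(y)=1$, so there is no cell solution. For $t\in B$, the input $y$ is determined by $t$ and the type. Hence the cell solutions over $\TT_0$ correspond bijectively to the pairs $(t,\sigma)\in B\times\Sigma$ with $\psi_\sigma(t)=0$, for certain smooth functions $\psi_\sigma$. By first decreasing $\varepsilon$ and then shrinking the neighborhood, we make each $\psi_\sigma$ as close to $\phi_\sigma$ in $C^2(B)$ as we wish. Moreover $\psi_+(0)=0$ exactly, since $\tilde p$ gives a cell solution of type $+$.

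\emph{The three conditions.} By (a) we have $T_\sigma\cap\TT_0\subset O_\sigma$. Since $0\in O_\sigma$ only for $\sigma=+$, condition (T1) holds. By (c) and the implicit function theorem, the perturbed equations have a common solution near $t^*$. This gives (T3).

For (T2), suppose that every shift of $t$ has a cell solution. If $t\in B_*$, then $\psi_+(\theta^jt)=0$ for all $j$, so $t$ is a zero of $\Psi=\sum_j\psi_+\circ\theta^j$. We have $\Psi(0)=0$. The gradient of $\Psi$ at $0$ is fixed by $\theta$, so it vanishes. By (b), $\Psi$ is strictly convex on $B_*$, and hence $t=0$. Thus a non-zero $t$ lies in some $B_j$. One of its shifts then lies in $B_0$, which is disjoint from $O_\sigma$ for every $\sigma\notin\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unforced}(ii)]
Let $G$ be a candidate and $U$ a non-empty open rational box. The statement that (T1)--(T3) hold throughout $U$ is a first-order sentence about the ordered field $\R$. It is decidable by Tarski's theorem \cite{Tar}. Enumerate the pairs $(G,U)$ until the sentence is true. The search stops by Lemma~\ref{lem:exist}, and its result has the required properties by Lemma~\ref{lem:reduction}.
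\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:linkage}}\label{app:linkage}

Call a smooth map \emph{approximable} if it satisfies the conclusion of the lemma for all $\Delta$, $\varepsilon$ and $R$. Call a real function $\phi$ approximable if $\phi\be_1$ is. A joint can be confined to any given circle by $d-1$ pins whose bars span the normal space of the circle. To \emph{magnify} a linkage by $\rho$ is to multiply all its pins and lengths by $\rho$.

\medskip\noindent\emph{Step 1: closure properties.}
Approximability is preserved by limits in $C^2$ on every ball. It is also preserved by adding unused inputs, by identifying inputs, and by replacing inputs with pins.

We claim that $\Phi(\Phi_1,\dots,\Phi_r)$ is approximable if $\Phi$ and all $\Phi_i$ are. First choose a linkage for $\Phi$ over a ball whose interior contains the image of $\Delta$ under $(\Phi_1,\dots,\Phi_r)$. Let $\ell$ be the total length of its bars. In any solution, every input that it uses is within distance $\ell$ of its output. Feed these inputs with linkages for the $\Phi_i$ that are sufficiently accurate and whose non-principal outputs have norm greater than $R+\ell$. If one of these linkages is not in its principal solution, then the final output has norm greater than $R$. Otherwise the inputs of the linkage for $\Phi$ lie in its ball, and its own guarantees apply. This proves the claim.

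\medskip\noindent\emph{Step 2: affine maps.}
Let $c_1,\dots,c_d$ be a basis of $\R^d$, and for each $i$ let $a_i$ be linearly independent of $c_i$. Choose vectors $w_i,w_i'$ with
\[
\langle a_i,w_i\rangle=1,\quad\langle c_i,w_i\rangle=0,\qquad
\langle a_i,w_i'\rangle=2,\quad\langle c_i,w_i'\rangle=1 .
\]
Choose points $\bar a_i,\bar c_i$ in general position on the spheres about $0$ of radii $\|a_i\|,\|c_i\|$. Since $d\ge2$, we may assume that $\bar a_i\notin a_i+\R w_i$ and $\bar c_i\notin c_i+\R w_i'$. We may also assume that none of $\|\bar a_i-c_i\|$, $\|a_i-\bar c_i\|$ and $\|\bar a_i-\bar c_i\|$ equals $\|a_i-c_i\|$.

Confine a joint $u_i$ to the circle through $a_i$ and $\bar a_i$ with tangent $w_i$ at $a_i$. Confine a joint $u_i'$ to the circle through $c_i$ and $\bar c_i$ with tangent $w_i'$ at $c_i$. Add bars $y_iu_i$, $u_iu_i'$ and $u_i'z$ for each $i$, where $z$ is the output. Take their lengths from the placement
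\[
y_i=0,\qquad u_i=a_i,\qquad u_i'=c_i,\qquad z=0 .
\]
In this placement the bars from each joint to its parents are linearly independent. It is the only solution with $y=0$ and $z=0$: these two conditions force $u_i\in\{a_i,\bar a_i\}$ and $u_i'\in\{c_i,\bar c_i\}$, and the bar $u_iu_i'$ excludes all pairs but $(a_i,c_i)$.

By compactness and the implicit function theorem, there is $\eta>0$ with the following property. For $\|y\|\le\eta$ the placement extends to a principal solution with output $h(y)$, and all other solutions have $\|z\|\ge\eta$. Differentiating the length equations at $y=0$ gives, in turn,
\[
\dot u_i=\langle a_i,\dot y_i\rangle w_i,\qquad
\dot u_i'=\langle a_i,\dot y_i\rangle w_i',\qquad
\langle c_i,\dot z\rangle=\langle a_i,\dot y_i\rangle .
\]
Now magnify by $\rho$ and let $\rho\to\infty$. The principal output $\rho h(y/\rho)$ tends to $dh(0)y$ in $C^2(\Delta)$, while all other outputs have norm at least $\rho\eta$. So the map
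\[
(y_1,\dots,y_d)\mapsto\sum_{i=1}^d\langle a_i,y_i\rangle v_i
\]
is approximable when $(v_i)$ is the basis dual to $(c_i)$. By taking limits, it is approximable for all vectors $a_i$ and $v_i$.

Together with Step 1 and $d\ge2$, this shows that the approximable real functions include the constants and coordinates, and form a vector space. It also shows that a map is approximable if its coordinate functions are. In particular, all affine maps are approximable.

\medskip\noindent\emph{Step 3: squares.}
Take a single joint $u$, confined to a circle and tied to one input $y$ in the same way as $u_1$ above. For $y$ near $0$ it has exactly two positions $h(y)$ and $\bar h(y)$, with $h(0)=a_1$ and $\bar h(0)=\bar a_1$. Put $Q(y)=\frac12d^2h(0)(y,y)$. The curve $x\mapsto h(xa_1)$ moves on a circle with non-zero velocity at $x=0$. Its acceleration is therefore non-zero, so $Q(a_1)\ne0$.

Magnify by a large $\rho$, and feed $(u,y)$ into a linkage for the affine map
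\[
(u,y)\mapsto\rho\bigl(u-\rho h(0)-dh(0)y\bigr).
\]
Choose this second linkage over a ball that contains $(u,y)$ for both positions of $u$ and all $y\in\Delta$. For $u=\rho h(y/\rho)$, the affine map tends to $Q$ in $C^2(\Delta)$ as $\rho\to\infty$, by Taylor's theorem. For $u=\rho\bar h(y/\rho)$, its norm tends to infinity uniformly on $\Delta$. Taking $\rho$ large, and then the second linkage accurate with non-principal outputs of norm greater than $R$, shows that $Q$ is approximable.

By composing $Q$ with linear maps, we see that the square of an approximable real function is approximable. Hence all polynomials are approximable. Polynomials are dense in $C^2$ on every ball, so Step 1 completes the proof. \qed

\end{document}
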